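\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\spr{\operatorname{spr}}
\newcommand\spb{\operatorname{s}}
\newcommand\dom{\operatorname{dom}}
\newcommand\la{\lambda}
\newcommand\eul{\mathrm{e}}
\newcommand\di{\,\mathrm{d}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Positive perturbations on AM-spaces]{A short proof of the perturbation
theorem for positive semigroups on AM-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'atkai, Jacob, Voigt and Wintermayr
on positive perturbations of positive semigroups on AM-spaces. The
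Hille--Yosida estimates for the perturbed operator are obtained directly, by
comparing two finite sequences of vectors. The same lemma yields Desch's
theorem on AL-spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Perturbation theorems are among the principal means of showing that an operator
generates a $C_0$-semigroup. The general theory can be found in Engel and Nagel
\cite[Chapter III]{EN}, and the theory for positive semigroups in Banasiak and
Arlotti \cite{BA} and in B\'atkai, Kramar Fijav\v{z} and Rhandi \cite{BKR}.

Such theorems often require an integral estimate involving the unperturbed
semigroup. In AL- and AM-spaces, positivity makes it possible to replace this
estimate by a condition on the resolvent at a single point. For AL-spaces this
is due to Desch \cite{D}; see also Voigt \cite{Voi}. (The terminology is
collected in Section~\ref{sec-prelim}.)

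\begin{theorem}\label{thm-AL}
Let $E$ be a real AL-space, and let $A$ generate a positive $C_0$-semigroup
$(T(t))_{t\ge0}$ on $E$. If $B\colon\dom(A)\to E$ is a positive operator with
$\spr\bigl(BR(\la,A)\bigr)<1$ for some $\la>\spb(A)$, then $A+B$ is the
generator of a positive $C_0$-semigroup on $E$.
\end{theorem}

The subject of this note is the counterpart for AM-spaces, found by B\'atkai,
Jacob, Voigt and Wintermayr \cite[Theorem 1.2]{BJVW}.

\begin{theorem}\label{thm-AM}
Let $E$ be a real AM-space, and let $A$ generate a positive $C_0$-semigroup
$(T(t))_{t\ge0}$ on $E$. If $B\colon E\to E_{-1}$ is a positive operator with
$\spr\bigl(R(\la,A_{-1})B\bigr)<1$ for some $\la>\spb(A)$, then the operator
\[
Gf:=A_{-1}f+Bf,\qquad \dom(G):=\{f\in E: A_{-1}f+Bf\in E\},
\]
is the generator of a positive $C_0$-semigroup on $E$.
\end{theorem}

The original proof first treats the case $\|R(\la,A_{-1})B\|<1$, by estimating
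convolution integrals of step functions and invoking the Desch--Schappacher
theorem. In the general case $B$ is added in small portions, and one has to
check that the extrapolation space stays the same at each step. Barbieri and
Engel \cite[Theorem 3.1]{BE} gave another proof, which covers all positive
perturbations that factor through an AM-space. They avoid the subdivision of
$B$. Instead, they construct an input-output operator on a space of continuous
vector-valued functions, estimate its powers, build the semigroup from a
Neumann series, and identify the generator by Laplace transform.

We show that none of these constructions is needed. The powers of the resolvent
of $G$ can be estimated directly, in a few lines (Lemma~\ref{lem-comp}), and
then the Hille--Yosida theorem applies. No integrals or function spaces occur,
and the spectral radius condition is used as it stands.

Several ingredients have predecessors. The formula for the resolvent of $G$ is
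the one in \cite[Theorem 3.2]{BJVW}, which follows Voigt \cite{Voi}. As in
\cite[Proposition 4.2]{BJVW}, the AM-property serves to bound a supremum of
finitely many vectors. The closest relative of our lemma is the order estimate
for the powers of the input-output operator in Barbieri and Engel
\cite[Lemma 3.5]{BE}. Order bounds for powers of the resolvent were used by
Arendt \cite[Section 2]{Are} to show that, in the presence of an order unit,
every densely defined resolvent positive operator is a generator. That statement
fails in general AM-spaces; see Nagel \cite[p.~127]{N}. What we add is an
explicit supersolution for the perturbed resolvent iteration, which does not
require an order unit.

Section~\ref{sec-prelim} contains notation and textbook facts. The comparison
lemma is the content of Section~\ref{sec-comp}. In Section~\ref{sec-pert} we
prove Theorem~\ref{thm-AM}, and then observe that the argument also gives
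Theorem~\ref{thm-AL} and the generation result of Barbieri and Engel. The
example in Section~\ref{sec-example} shows that the resulting bound for the
perturbed semigroup is sharp.

\section{Positive Operators and Extrapolation Spaces}\label{sec-prelim}

All spaces are real, and spectral notions refer to the complexification. We
write $\spr$ for the spectral radius, $\spb(A)$ for the spectral bound of $A$,
and $R(\mu,A):=(\mu-A)^{-1}$. A Banach lattice $E$ is an \emph{AM-space} if
$\|\sup\{f,g\}\|=\max\{\|f\|,\|g\|\}$ for all $f,g\in E_+$, and an
\emph{AL-space} if $\|f+g\|=\|f\|+\|g\|$ for all $f,g\in E_+$.

A positive operator between Banach lattices is bounded, and its norm can be
computed on positive vectors; see Schaefer \cite[Chapter II]{Sch}. Hence, if
$0\le L\le K$ are operators on a Banach lattice, then $\|L^n\|\le\|K^n\|$ for
all $n$, and so $\spr(L)\le\spr(K)$. If $\spr(K)<1$, the Neumann series shows
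that $(I-K)^{-1}$ and $(I-L)^{-1}$ exist and are positive.

Let $A$ generate a $C_0$-semigroup on a Banach lattice $E$. If the semigroup is
positive, then $R(\mu,A)\ge0$ for all $\mu>\spb(A)$. Conversely, the semigroup
is positive if $R(\mu,A)\ge0$ for all large $\mu$. See Engel and Nagel
\cite[Chapter VI, Theorem 1.8 and Lemma 1.9]{EN}.

The \emph{extrapolation space} $E_{-1}$ is the completion of $E$ for the norm
$\|R(\mu_0,A)\,\cdot\,\|$, where $\mu_0\in\rho(A)$ is arbitrary, and
$A_{-1}\colon E\to E_{-1}$ is the continuous extension of $A$. For
$\mu\in\rho(A)$ the operator $\mu-A_{-1}\colon E\to E_{-1}$ is an isomorphism,
and its inverse $R(\mu,A_{-1})$ extends $R(\mu,A)$; see
\cite[Chapter II, Section 5]{EN}. Suppose that the semigroup is positive.
Following \cite[Definition 2.1]{BJVW}, we call the elements of the closure of
$E_+$ in $E_{-1}$ \emph{positive}. For $\mu>\spb(A)$ the continuous operator
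$R(\mu,A_{-1})\colon E_{-1}\to E$ maps $E_+$ into the closed set $E_+$.
Therefore it maps all positive elements of $E_{-1}$ into $E_+$.

\section{A Comparison Lemma}\label{sec-comp}

The following lemma on bounded operators is the only step of the proof in which
the AM-property is used.

\begin{lemma}\label{lem-comp}
Let $P$, $K$, $L$ be positive operators on an AM-space $E$ such that
\[
K=L+PK,\qquad \spr(K)<1,\qquad \|P^n\|\le M\quad(n\ge0).
\]
Then $Q:=(I-L)^{-1}P$ satisfies $\|Q^N\|\le M\|(I-K)^{-1}\|$ for all $N\in\NN$.
\end{lemma}

\begin{proof}
Since $0\le L\le K$, the operators $(I-K)^{-1}$, $(I-L)^{-1}$ and $Q$ exist and
are positive. Fix $f\in E_+$ and $N\in\NN$, and put
\[
z:=\sup\{f,Pf,\dots,P^Nf\},\qquad v:=(I-K)^{-1}z,\qquad u_n:=P^nf+Kv.
\]
Then $f\le u_0$, and $u_n\le z+Kv=v$ for $0\le n\le N$. Thus, for $1\le n\le N$,
\[
Pu_{n-1}=P^nf+PKv=u_n-Lv\le(I-L)u_n.
\]
Applying $(I-L)^{-1}$ we get $Qu_{n-1}\le u_n$, and induction gives
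\[
0\le Q^Nf\le u_N\le v=(I-K)^{-1}z.
\]
This proves the lemma, because $\|z\|=\max_{0\le n\le N}\|P^nf\|\le M\|f\|$ by
the AM-property.
\end{proof}

\begin{remark}
The vectors $f_n:=Q^nf$ solve the implicit recursion $f_n=Pf_{n-1}+Lf_n$. The
vectors $u_n$ solve the same recursion with the last term frozen, that is,
$u_n=Pu_{n-1}+Lv$. The vector $v$ is chosen so as to dominate
$u_0,\dots,u_N$, and this makes $(u_n)$ a supersolution.
\end{remark}

\section{Generation of the Perturbed Semigroup}\label{sec-pert}

We use the Hille--Yosida theorem in the general form due to Feller, Miyadera
and Phillips; see Engel and Nagel \cite[Chapter II, Theorem 3.8]{EN}.

\begin{theorem}\label{thm-HY}
Let $\la\in\RR$ and $M\ge1$. An operator $G$ in a Banach space generates a
$C_0$-semigroup $(S(t))_{t\ge0}$ with $\|S(t)\|\le M\eul^{\la t}$ for all
$t\ge0$ if and only if $G$ is densely defined, $(\la,\infty)\subseteq\rho(G)$,
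and
\[
\bigl\|\bigl((\mu-\la)R(\mu,G)\bigr)^n\bigr\|\le M\qquad(\mu>\la,\ n\in\NN).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-AM}]
For $\mu\ge\la$, the operator $K_\mu:=R(\mu,A_{-1})B$ on $E$ is positive, hence
bounded. The resolvent identity gives
\begin{equation}\label{eq-resid}
K_\la=K_\mu+(\mu-\la)R(\mu,A)K_\la .
\end{equation}
In particular $0\le K_\mu\le K_\la$, so $\spr(K_\mu)<1$. We may therefore
increase $\la$ and assume that $\|T(t)\|\le M\eul^{\la t}$ for some $M\ge1$ and
all $t\ge0$.

Let $\mu>\la$. For $f,g\in E$, the equation $(\mu-A_{-1}-B)f=g$ is equivalent
to $(I-K_\mu)f=R(\mu,A)g$. Hence $\mu\in\rho(G)$ and
\begin{equation}\label{eq-res}
R(\mu,G)=(I-K_\mu)^{-1}R(\mu,A)\ge0.
\end{equation}
Thus $\dom(G)$ is the image of $\dom(A)$ under the automorphism
$(I-K_\mu)^{-1}$ of $E$, and so it is dense.

By \eqref{eq-resid} and Theorem~\ref{thm-HY} for $A$, the hypotheses of
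Lemma~\ref{lem-comp} hold for $P:=(\mu-\la)R(\mu,A)$, $K:=K_\la$ and
$L:=K_\mu$. By \eqref{eq-res} we have $Q=(\mu-\la)R(\mu,G)$, and consequently
\[
\bigl\|\bigl((\mu-\la)R(\mu,G)\bigr)^n\bigr\|\le M\|(I-K_\la)^{-1}\|
\qquad(\mu>\la,\ n\in\NN).
\]
Theorem~\ref{thm-HY} shows that $G$ generates a $C_0$-semigroup, which is
positive by \eqref{eq-res}.
\end{proof}

The rest of the note consists of by-products. First, the same lemma gives
Desch's theorem.

\begin{proof}[Proof of Theorem \ref{thm-AL}]
For $\mu\ge\la$ we now put $K_\mu:=BR(\mu,A)\ge0$. Then
\[
K_\la=K_\mu+K_\la(\mu-\la)R(\mu,A),
\]
so again $\spr(K_\mu)<1$, and we may assume that $\|T(t)\|\le M\eul^{\la t}$ for
all $t\ge0$. Let $\mu>\la$. From $\mu-A-B=(I-K_\mu)(\mu-A)$ we obtain
$\mu\in\rho(A+B)$ and
\[
R(\mu,A+B)=R(\mu,A)(I-K_\mu)^{-1}\ge0.
\]
The dual $E'$ is an AM-space (see Schaefer \cite[Chapter II, Section 9]{Sch}).
Lemma~\ref{lem-comp} applies to the adjoints $P:=(\mu-\la)R(\mu,A)'$,
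$K:=K_\la'$ and $L:=K_\mu'$, and $Q$ is the adjoint of $(\mu-\la)R(\mu,A+B)$.
The powers of the latter operator are thus bounded by $M\|(I-K_\la)^{-1}\|$. As
$\dom(A+B)=\dom(A)$ is dense, Theorem~\ref{thm-HY} yields the assertion.
\end{proof}

\begin{remark}\label{rem-main}
(a) If the number $\la$ in Theorem~\ref{thm-AM} satisfies
$\|T(t)\|\le M\eul^{\la t}$ for all $t\ge0$, then the proof shows that the
semigroup $(S(t))_{t\ge0}$ generated by $G$ obeys
\begin{equation}\label{eq-bound}
\|S(t)\|\le M\bigl\|\bigl(I-R(\la,A_{-1})B\bigr)^{-1}\bigr\|\,\eul^{\la t}
\qquad(t\ge0).
\end{equation}

(b) The generation result of Barbieri and Engel \cite[Theorem 3.1]{BE} follows
in the same way. There $E$ is an arbitrary Banach lattice, and the perturbation
is a product $BC$ of positive operators $C\colon E\to U$ and
$B\colon U\to E_{-1}$, where $U$ is an AM-space. With $D_\mu:=R(\mu,A_{-1})B$,
the hypothesis is $\spr(CD_\la)<1$.

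We repeat the proof of Theorem~\ref{thm-AM} with $K_\mu:=D_\mu C$, noting that
$\spr(K_\mu)=\spr(CD_\mu)$. Only the appeal to Lemma~\ref{lem-comp} has to be
replaced. For $f\in E_+$ and $N\in\NN$ we take the supremum in $U$ and put
\[
z:=\sup_{0\le n\le N}CP^nf,\qquad v:=(I-CD_\la)^{-1}z,\qquad
u_n:=P^nf+D_\la v.
\]
Then $f\le u_0$, and $Cu_n\le v$ for $0\le n\le N$. Since
$D_\la=D_\mu+PD_\la$, it follows that
$Pu_{n-1}=u_n-D_\mu v\le(I-K_\mu)u_n$ for $1\le n\le N$. Hence
$0\le Q^Nf\le u_N$ as before, and $\|z\|\le M\|C\|\|f\|$ gives
\[
\|Q^N\|\le M\bigl(1+\|D_\la\|\,\|(I-CD_\la)^{-1}\|\,\|C\|\bigr),
\]
a bound independent of $N$ and $\mu$.
\end{remark}

\section{An Example}\label{sec-example}

Applications of Theorem~\ref{thm-AM} to unbounded perturbations are given in
\cite[Section 5]{BJVW}. Here we show that the right-hand side of
\eqref{eq-bound} cannot be multiplied by any fixed factor smaller than $1$,
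even for bounded perturbations of rank one.

\begin{example}
Let $A$ be the generator of the nilpotent left shift semigroup on the AM-space
$E:=\{f\in \mathrm C[0,1]: f(1)=0\}$. Since $\spb(A)=-\infty$ and the shift is
contractive, we can take $\la=0$ and $M=1$. Fix $c\in(0,1)$ and $k\in\NN$,
choose $h\in E_+$ with support in $[0,\frac1{2k}]$ and $\int_0^1h(x)\di x=1$,
and put $Bf:=cf(0)h$. The operator $K:=R(0,A)B$ is given by
\[
(Kf)(x)=cf(0)\int_x^1h(s)\di s .
\]
Thus $\|K\|=c$, and the right-hand side of \eqref{eq-bound} is at most
$1/(1-c)$.

Now let $f\in E_+$ with $\|f\|=1$ and $f=1$ on $[0,\frac12]$, and put
$y(t):=(S(t)f)(0)\ge0$. The variation of constants formula for the bounded
perturbation $B$, evaluated at $x=0$, reads
\[
y(t)=1+c\int_0^th(s)\,y(t-s)\di s\qquad(0\le t\le\tfrac12).
\]
By induction on $j=0,\dots,k$ we obtain $y(t)\ge1+c+\dots+c^j$ for
$\frac j{2k}\le t\le\frac12$. Therefore
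$\|S(\frac12)\|\ge(1-c^{k+1})/(1-c)$, which tends to $1/(1-c)$ as $k\to\infty$.
\end{example}

\end{document}
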